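\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,linesnumbered,noline]{algorithm2e}
\usepackage{hyperref}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{{\bf Subverted Majorities and Supermajorities in Discrete Preference Games}\\
Directed Networks and the Exact Range of Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em discrete preference game}, each player weighs loyalty to a private belief against
agreement with her neighbors. Auletta, Caragiannis, Ferraioli, Galdi and Persiano proved that, in an
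undirected unweighted network with an odd number $n$ of players, best responses can turn some
minority into a majority as soon as one player is not stubborn. We determine how far this
characterization extends.

Say that the quota $p$ can be {\em subverted} if an opinion believed by at most $p$ players can
reach an equilibrium in which more than $p$ players declare it. For $p=(n-1)/2$, and for every
$p>n/2$ whatever the parity of $n$, we prove that this is possible if and only if some set of $p$
players can persuade one further player. The result holds in directed weighted networks, and indeed
for arbitrary monotone behavior that treats the two opinions alike. The beliefs and the moves are
computed in polynomial time. For $p>n/2$, subversion even occurs under any prescribed order of
updates that reaches equilibrium.

This range is exact. For every other $p\ge3$ the characterization is false, and subversion is
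NP-hard to decide already in undirected unweighted networks. In particular, when $n$ is even it is
NP-hard to decide whether a minority can reach a tie, whether a tie can become a majority, and
whether a minority can become a majority. Gaining two or more players is NP-hard at every quota.
\end{abstract}

\section{Introduction}
What people say in public depends on what their acquaintances say. A vote taken after a discussion
may therefore have a different result from a secret ballot taken before it. Discrete preference
games \cite{FGV,CKO} are a simple model of this effect, and Auletta et al.~\cite{source} used them
to show that simple majority voting is almost never safe from it. Their theorem assumes that
influence is mutual, that all neighbors count equally, and that the number of players is odd. In
practice influence is often one-sided, committees may have even size, and many decisions require
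two thirds or three quarters of the votes. We ask which of these assumptions are needed.

\paragraph*{Our setting.}
Let $V$ be a set of $n$ players. Player $x$ has a belief $b(x)\in\{0,1\}$ and declares an opinion
$s(x)\in\{0,1\}$. In a {\em network game} her cost is
\[
\alpha_x\,|s(x)-b(x)|+(1-\alpha_x)\sum_{y\ne x}w_{xy}\,|s(x)-s(y)|,
\]
where $\alpha_x\in(0,1)$ is her stubbornness level and $w_{xy}\ge0$ is the influence of $y$ on her.
The network is {\em undirected} if $w_{xy}=w_{yx}$ for all $x,y$, and {\em unweighted} if all
weights are $0$ or $1$. The games of \cite{source} are the undirected unweighted ones.

Our positive results hold in a wider class. Suppose that $T$ is the set of players who declare the
opinion opposite to the belief of $x$. Let $\Delta_x(T)$ be the cost that $x$ saves by siding with
$T$ instead of declaring her belief.

\begin{definition}[Monotone game]
A {\em monotone game} is given by functions $\Delta_x\colon2^V\to\mathbb{R}$, for $x\in V$, such that
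$\Delta_x(T)$ does not depend on whether $x\in T$, and
\begin{enumerate}
\item[(M1)] $\Delta_x(T)\le\Delta_x(T')$ whenever $T\subseteq T'$;
\item[(M2)] $\Delta_x(T)+\Delta_x(V\setminus T)\le0$ for every $T$.
\end{enumerate}
The set $T$ {\em sways} $x$ if $\Delta_x(T)>0$.
\end{definition}

The same function applies whichever belief $x$ holds, so the two opinions are treated alike.
Condition (M1) says that an opinion does not become less attractive when more players declare it.
Condition (M2) says that it does not become less attractive when one believes it. Network games are
monotone, since
\begin{equation}\label{eq:delta}
\Delta_x(T)=(1-\alpha_x)\bigl(W(x,T)-W(x,V\setminus T)\bigr)-\alpha_x,
\qquad\text{where } W(x,T)=\sum_{y\in T\setminus\{x\}}w_{xy}.
\end{equation}

Play starts in the {\em truthful} state $s=b$. In a {\em move}, one player switches opinion and
strictly lowers her cost. A state with no move is an {\em equilibrium}. The players with belief $1$
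are called {\em supporters}. A game is {\em $p$-subvertable} if, for some belief assignment with at
most $p$ supporters, some sequence of moves leads from the truthful state to an equilibrium in
which more than $p$ players declare $1$.

\begin{definition}[$p$-stubborn player]
For $p<n$, player $x$ is {\em $p$-stubborn} if no set of $p$ other players sways her.
\end{definition}

In a network game it is enough to test the $p$ players with the largest weights $w_{xy}$. In an
unweighted network, a vertex $x$ of degree $d(x)$ is $p$-stubborn exactly when
\[
\left\lfloor\frac{\alpha_x}{1-\alpha_x}\right\rfloor\ge\min\{d(x),\,2p-d(x)\}.
\]
For $p=(n-1)/2$ this is the notion of stubborn vertex used in \cite{source}.

\paragraph*{Our contribution.}
Call an integer $p$ {\em admissible} if $p=(n-1)/2$ or $n/2<p<n$. The main theorem of \cite{source}
covers $p=(n-1)/2$ in undirected unweighted networks. Our main result, Theorem~\ref{thm:main}, is
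that
\begin{center}
{\em for every admissible $p$, a monotone game is $p$-subvertable\\
if and only if some player is not $p$-stubborn.}
\end{center}
The difficulty is that persuading one player does not suffice. Some of the supporters who persuaded
her may defect, and she may then return to her belief. In \cite{source} this is handled by
minimizing a potential function over bisections. Directed networks have no potential in general, and
our proofs of Theorem~\ref{thm:main} use none. They give polynomial-time algorithms, also for weights
written in binary.

Two further theorems limit the control that an adversary needs over the order of the moves. For
simple majority, \cite{source} finds a {\em swing} player, whose single move makes subversion
irreversible. Theorem~\ref{thm:swing} obtains a swing player in every undirected weighted network,
by an argument of a few lines. For supermajorities no control is needed:
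Theorem~\ref{thm:schedule} shows that, for $p>n/2$, every order of updates that reaches equilibrium
subverts some belief assignment.

Finally, Theorem~\ref{thm:hard} shows that the main theorem covers all the tractable cases. For an
opinion with $p$ supporters that must be declared by $q$ players in the end, the picture is as
follows. The hardness results hold in the model of \cite{source}, and require only that $p$ and
$n-q$ be polynomially large.
\begin{center}
\begin{tabular}{c|cccc}
 & $p\le n/2-1$ & $p=(n-1)/2$ & $p=n/2$ & $p>n/2$\\ \hline
$q=p+1$ & NP-hard & Theorem~\ref{thm:main} & NP-hard & Theorem~\ref{thm:main}\\
$q\ge p+2$ & NP-hard & NP-hard & NP-hard & NP-hard
\end{tabular}
\end{center}
Thus, unless $\mathrm{P}=\mathrm{NP}$, the hypothesis that $n$ is odd cannot be removed for simple
majority, however ties are counted. Moreover, subverting a majority is NP-hard as soon as it leads
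by two or three votes. The lower bound of \cite{source} requires a lead linear in $n$.

\paragraph*{Previous work.}
The closest work is \cite{source}, whose characterization also appears in \cite{wine17}. It was
preceded by \cite{wine15}, which treats the majority dynamics for both parities of $n$ and counts a
tie as a success. Our lower bound shows that the even case of that result has no efficient analogue
for heterogeneous players, unless $\mathrm{P}=\mathrm{NP}$. The same authors examine variants of
the model in \cite{aamas17}, weighted neighbors among them, so the use of weights is not in itself
new. Auletta, Ferraioli and Greco~\cite{AFG} study when half of the players can impose a consensus
under the majority dynamics. Seed sets in directed graphs have been studied for irreversible
processes \cite{CL,KSZ}, in which supporters cannot defect.

We borrow several ideas. Cohesive sets, and their duality with contagion, are from
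Morris~\cite{Morris}. The monotonicity and symmetry of the final state of a dynamics are used by
Mossel, Neeman and Tamuz~\cite{MNT}. For supermajorities we use Katona's circle
proof~\cite{Katona} of the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}. The existence part of our
Lemma~\ref{lem:circle} amounts to the known fact that Kneser graphs are cores
\cite[Chapter~7]{GR}. We give a direct proof, which finds the required set among fewer than $3n$
candidates.

\paragraph*{Notation.}
We identify a belief assignment with its set $B$ of supporters, and a state with the set $S$ of
players who declare $1$. We write $\ov S=V\setminus S$, and a {\em $p$-set} is a set of $p$
players. In a network, $W(S,\ov S)=\sum_{x\in S}W(x,\ov S)$. A {\em query} is a test of whether a
given set sways a given player.

\section{Definitions and Technical Overview}
This section reduces subversion to the construction of a {\em good set}, and introduces the outcome
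rules that we use for supermajorities.

\paragraph*{Cohesive and closed sets.}
Under beliefs $B$ and in state $S$, the advantage for $x$ of opinion $1$ over opinion $0$ is
\[
\adv_x(B,S)=\begin{cases}\Delta_x(S),&\text{if }x\notin B;\\
-\Delta_x(\ov S),&\text{if }x\in B.\end{cases}
\]
A player outside $S$ has a move if her advantage is positive, and a player in $S$ has a move if it is
negative. By (M1) and (M2), $\adv_x(B,S)$ is nondecreasing in both $B$ and $S$. Also,
$\adv_x(\ov B,\ov S)=-\adv_x(B,S)$.

A set $S$ is {\em cohesive} if $\ov S$ sways no member of $S$. It is {\em closed} if it sways no
player outside it, that is, if $\ov S$ is cohesive. It is {\em settled} if it is both cohesive and
closed. By (M1), a union of cohesive sets is cohesive. Hence every set $S$ has a largest cohesive
subset $\core(S)$ and a smallest closed superset $\cl(S)$. Both are monotone in $S$, and
\begin{equation}\label{eq:dual}
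\cl(\ov S)=\ov{\core(S)}.
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold in every monotone game.
\begin{enumerate}
\item[(a)] The set $\cl(S)$ is obtained from $S$ by adding, one at a time and as long as possible, a
player swayed by the current set. Thus $\cl(S)$ and $\core(S)$ can be computed with $O(n^2)$
queries.
\item[(b)] If $S$ is cohesive, then $\cl(S)$ is settled.
\item[(c)] Every equilibrium, under any beliefs, is settled. If $B$ is settled, then the truthful
state is an equilibrium under beliefs $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (M1), each added player belongs to every closed superset of the current set. The final set is
closed. For $\core$, use \eqref{eq:dual}.

(b) Suppose that we add to a cohesive set a player whom it sways. The complement of the new set sways
no old member by (M1), and it does not sway the new member by (M2). So all the sets met in (a) are
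cohesive.

(c) Let $S$ be an equilibrium under $B$. For $x\in S$ we have
$0\le\adv_x(B,S)\le\adv_x(V,S)=-\Delta_x(\ov S)$. For $x\notin S$ we have
$0\ge\adv_x(B,S)\ge\adv_x(\emptyset,S)=\Delta_x(S)$. The last statement is immediate from the
definitions.
\end{proof}

\paragraph*{Good sets yield subverting sequences.}
We call a set $A$ {\em $p$-good} if $|A|\le p<|\cl(A)|$ and $\cl(A)$ is cohesive.

\begin{lemma}\label{lem:good}
If $A$ is $p$-good, then there are a belief assignment with exactly $p$ supporters and a sequence of
moves, all from $0$ to $1$, that leads from the truthful state to the equilibrium $\cl(A)$.
\end{lemma}
\begin{proof}
Let $F=\cl(A)$, and list the players of $F\setminus A$ in the order in which Lemma~\ref{lem:basic}(a)
adds them. Let $B$ consist of $A$ and the first $p-|A|$ players of the list. Under beliefs $B$, the
remaining players of the list can move to $1$ in turn, which gives the state $F$. None of them wants
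to move back, since $F$ sways each of them. No player of $B$ has a move, since $F$ is cohesive. No
player outside $F$ has a move, since $F$ is closed.
\end{proof}

\paragraph*{Outcome rules.}
The next definition isolates what we need to know about the final state of a dynamics.

\begin{definition}
A map $f\colon2^V\to2^V$ is an {\em outcome rule} if
\begin{enumerate}
\item[(O1)] $f(B)$ is settled for every $B$, and $f(B)=B$ whenever $B$ is settled;
\item[(O2)] $B\cup B'=V$ implies $f(B)\cup f(B')=V$.
\end{enumerate}
\end{definition}

A {\em schedule} is an infinite sequence of players. Each of them in turn makes a move if she has
one. The schedule is {\em terminating} if it reaches an equilibrium from the truthful state of every
belief assignment. In an undirected network, every move decreases
\[
W(S,\ov S)+\sum_{x\in S\triangle B}\frac{\alpha_x}{1-\alpha_x}.
\]
There, every schedule in which each player occurs infinitely often is therefore terminating.

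\begin{lemma}\label{lem:schedule}
Let $f(B)$ be the equilibrium that a fixed terminating schedule reaches under beliefs $B$. Then $f$
is an outcome rule.
\end{lemma}
\begin{proof}
Property (O1) follows from Lemma~\ref{lem:basic}(c). After her turn in state $S$, player $x$
declares $1$ exactly when $\adv_x(B,S)>0$, or $\adv_x(B,S)=0$ and $x\in S$. This update is monotone
in $(B,S)$ and commutes with complementing both $B$ and $S$. By induction on time, $f$ is monotone
and $f(\ov B)=\ov{f(B)}$. If $B\cup B'=V$, then $\ov B\subseteq B'$, and so
$\ov{f(B)}\subseteq f(B')$.
\end{proof}

In a directed network it is not clear that a short terminating schedule exists. We therefore
construct a second outcome rule, which is efficiently computable and produces good sets. Say that
$S$ is {\em sustained} by $B$ if $S$ is cohesive and $S\subseteq\cl(B\cap S)$. In words, $S$ can be
recruited by the supporters who stay in it. The empty set is sustained by $B$, and so is a union of
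sets sustained by $B$. Let $g(B)$ be the largest set sustained by $B$.

\begin{lemma}\label{lem:g}
The map $g$ is an outcome rule, and $g(B)=\cl(B\cap g(B))$ for every $B$. The set $g(B)$ can be
computed with $O(n^3)$ queries.
\end{lemma}
\begin{proof}
To compute $g(B)$, start with $S=V$ and replace $S$ by $\core(S\cap\cl(B\cap S))$ until it stops
shrinking. Every set sustained by $B$ remains inside $S$, and the final $S$ is itself sustained. So
it equals $g(B)$.

Let $F=g(B)$. The set $\cl(F)$ is cohesive by Lemma~\ref{lem:basic}(b), and
$\cl(F)\subseteq\cl(B\cap F)\subseteq\cl(B\cap\cl(F))$. Hence $\cl(F)$ is sustained by $B$, and
maximality gives $\cl(F)=F$. It follows that $F$ is settled and that $F=\cl(B\cap F)$. If $B$ is
settled, then $B$ sustains itself and $F\subseteq\cl(B)=B$, so $F=B$. This proves (O1).

For (O2), let $K=\core(B\cup F)$. This set is cohesive and contains $F$. Moreover,
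\[
K\subseteq(B\cap K)\cup F=(B\cap K)\cup\cl(B\cap F)\subseteq\cl(B\cap K).
\]
So $K$ is sustained by $B$, and $K=F$. By \eqref{eq:dual}, $\cl(\ov B\cap\ov F)=\ov F$. If
$B\cup B'=V$, then $\ov B\subseteq B'$ and hence $\ov F\subseteq\cl(B'\cap\ov F)$. Since $\ov F$ is
cohesive, it is sustained by $B'$. Therefore $\ov F\subseteq g(B')$.
\end{proof}

\paragraph*{Plan of the proof.}
For $p=(n-1)/2$ we use \eqref{eq:dual}: if a majority collapses to a minority, then its complement
grows from a minority to a majority. For $p>n/2$ we use (O2): the initial sets of opponents that leave
a given player at opinion $0$ intersect pairwise, and so there are few of them.

\section{Main theorem}
We prove the following three statements.

\begin{theorem}\label{thm:main}
Let $p=(n-1)/2$ or $n/2<p<n$. A monotone game with $n$ players is $p$-subvertable if and only if
some player is not $p$-stubborn. In that case there is a subverting sequence that starts with exactly
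$p$ supporters and contains only moves from $0$ to $1$.

Given a $p$-set that sways a player outside it, the beliefs and the sequence can be computed with
$O(n^4)$ queries. For network games, directed or not, the whole computation takes polynomial time.
\end{theorem}

A player $u\notin B$ is a {\em swing player} for $B$ if $B$ sways $u$ and $B\cup\{u\}$ is cohesive.
For $|B|=(n-1)/2$ this is the definition in \cite{source}. Once $u$ has moved, (M1) implies that no
member of $B\cup\{u\}$ ever returns to $0$, whatever moves follow.

\begin{theorem}\label{thm:swing}
Let $n$ be odd. Every undirected weighted network with a player who is not $\frac{n-1}2$-stubborn has
a belief assignment with $\frac{n-1}2$ supporters and a swing player.
\end{theorem}

\begin{theorem}\label{thm:schedule}
Let $n/2<p<n$, and fix a monotone game and any terminating schedule. If the supporters form a
uniformly random $p$-set, then the expected number of players who declare $1$ in the end is at least
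$p$. If some player is not $p$-stubborn, then this number exceeds $p$ for some $p$-set of supporters.
\end{theorem}

The ``only if'' part of Theorem~\ref{thm:main} holds for every $p<n$. Indeed, let $|B|\le p$. The
first player outside $B$ who moves to $1$ is swayed by a subset of $B$, and so by (M1) she is not
$p$-stubborn. If there is no such player, every state reached is a subset of $B$. For the ``if''
part it is enough, by Lemma~\ref{lem:good}, to compute a $p$-good set.

\subsection{Warm-up: the swing player}
\begin{proof}[Proof of Theorem~\ref{thm:swing}]
Let $n=2k+1$. Call a $(k+1)$-set {\em promising} if it sways one of its own members. By hypothesis a
promising set exists. Among these sets, let $S$ minimize $W(S,\ov S)$.

We claim that $S$ is cohesive. Otherwise $\ov S$ sways some $x\in S$. Then $S'=\ov S\cup\{x\}$ has
$k+1$ members and sways $x$, so it is promising. By the symmetry of the weights and \eqref{eq:delta},
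\[
W(S',\ov{S'})=W(S,\ov S)-\bigl(W(x,\ov S)-W(x,S)\bigr)<W(S,\ov S),
\]
a contradiction. Hence any member $u$ swayed by $S$ is a swing player for $S\setminus\{u\}$.
\end{proof}

The step from $S$ to $S'$ appears in \cite{wine15} and in the first case of the algorithm of
\cite{source}. The new point is to minimize over promising sets only. In an unweighted graph with $m$
edges, repeating this step finds a swing player after at most $m$ repetitions. With integer weights
the same search is pseudo-polynomial.

\subsection{Simple majority}
Let $n=2k+1$ and $p=k$. Algorithm~\ref{algo} computes a $k$-good set in any monotone game.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\KwIn{A monotone game with $2k+1$ players, and a $k$-set $T$ that sways a player outside it}
\KwOut{A $k$-good set}
\lIf{$\cl(T)$ is cohesive}{\Return $T$\nllabel{l:first}}
Let $K=\ov{\cl(T)}$ and pick $x\in\cl(T)$ swayed by $K$\nllabel{l:init}\;
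\While{true}{
  Let $F=\cl(K)$\;
  \lIf{$|F|>k$}{\Return $K$\nllabel{l:big}}
  Pick any $(k+1)$-set $S\supseteq F$\;
  \lIf{$\core(S)=S$}{\Return $S\setminus\{x\}$\nllabel{l:all}}
  \lIf{$\core(S)=F$}{\Return $\ov S$\nllabel{l:none}}
  Let $K=\core(S)$\nllabel{l:grow}\;
}
\caption{Finding a good set for simple majority}
\label{algo}
\end{algorithm}

We have $|\cl(T)|>k$, so the set returned at Line~\ref{l:first} is $k$-good. If $\cl(T)$ is not
cohesive, then the player $x$ of Line~\ref{l:init} exists. The loop maintains the following invariant:
\begin{center}
{\em $K$ is cohesive, $|K|\le k$, and $K$ sways $x$.}
\end{center}
It holds initially, because $\cl(T)$ is closed and has more than $k$ members. It implies that
$F=\cl(K)$ is settled and contains $x$. We examine the ways in which an iteration can end.

\paragraph*{Return at Line~\ref{l:big}.}
Here $|K|\le k<|\cl(K)|$ and $\cl(K)$ is cohesive, so $K$ is $k$-good.

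\paragraph*{Return at Line~\ref{l:all}.}
The set $S\setminus\{x\}$ has $k$ members. It contains $K\setminus\{x\}$, so it sways $x$, and its
closure is $\cl(S)$. This closure has more than $k$ members, and it is cohesive because $S$ is.

\paragraph*{Return at Line~\ref{l:none}.}
The set $\ov S$ has $k$ members, and $\cl(\ov S)=\ov F$ by \eqref{eq:dual}. The set $\ov F$ is
cohesive because $F$ is closed. It has more than $k$ members because $|F|\le k$.

\paragraph*{Update at Line~\ref{l:grow}.}
Since $F$ is a cohesive subset of $S$, we have $F\subseteq\core(S)\subseteq S$. Both inclusions are
strict, as the algorithm did not return. So the invariant is preserved and $K$ grows.

\medskip
There are therefore at most $k+1$ iterations, and $O(n^3)$ queries in total. This proves
Theorem~\ref{thm:main} for $p=(n-1)/2$.

\subsection{Supermajorities}
Let $n/2<p<n$ and $r=n-p$, so that $r\ge1$ and $n>2r$. For $t\in\Z_n$, the {\em arc} $I_t$ is the
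set of positions $\{t,t+1,\ldots,t+r-1\}\subseteq\Z_n$. We need Katona's lemma \cite{Katona} together
with its equality case, and we include the proof.

\begin{lemma}\label{lem:katona}
A family of pairwise intersecting arcs has at most $r$ members. If it has exactly $r$, then it
consists of all the arcs that contain some position $j$.
\end{lemma}
\begin{proof}
We may assume that $I_0$ is in the family. Every other member is then in one of the $r-1$ pairs
$\{I_{t-r},I_t\}$ with $1\le t\le r-1$. The two arcs of a pair are disjoint, which gives the bound.

In case of equality, the family has exactly one arc from each pair. Suppose that it contains $I_t$
with $2\le t\le r-1$. As $n\ge2r+1$, the arc $I_{t-1-r}$ is disjoint from $I_t$, so the family
contains $I_{t-1}$. Hence the family is $\{I_{j-r+1},\ldots,I_j\}$ for some $0\le j\le r-1$.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $f$ be an outcome rule and let $n/2<p<n$.
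\begin{enumerate}
\item[(a)] The average of $|f(B)|$ over all $p$-sets $B$ is at least $p$.
\item[(b)] Let $T$ be a $p$-set that is not settled. From $T$ and $f(T)$ one can construct, in
polynomial time, a list of fewer than $3n$ $p$-sets such that $|f(B)|>p$ for some $B$ in the list.
\end{enumerate}
\end{lemma}
\begin{proof}
For an $r$-set $D$, put $f^*(D)=\ov{f(\ov D)}$. By (O2), disjoint sets have disjoint images under
$f^*$. An {\em arrangement} is a bijection $\sigma\colon\Z_n\to V$, and its {\em blocks} are the $n$
sets $\sigma(I_t)$. For each player $x$, the arcs $I_t$ with $x\in f^*(\sigma(I_t))$ intersect
pairwise. By Lemma~\ref{lem:katona} there are at most $r$ of them. Summing over $x$ gives
\begin{equation}\label{eq:sum}
\sum_{t\in\Z_n}|f^*(\sigma(I_t))|\le rn.
\end{equation}
Averaging over all arrangements proves (a).

{\em The list.} Let $D=\ov T$. Put $D'=f^*(D)$ if this set has $r$ members, and $D'=D$ otherwise.
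Choose an arrangement $\sigma_0$ in which both $D$ and $D'$ are blocks, by placing first
$D\setminus D'$, then $D\cap D'$, then $D'\setminus D$, and then the other players. For
$i=1,\ldots,n-1$, obtain $\sigma_i$ from $\sigma_{i-1}$ by exchanging the players at positions $i-1$
and $i$. This carries one player around the circle, and so
\begin{equation}\label{eq:rotate}
\sigma_{n-1}(j)=\sigma_0(j+1)\qquad\text{for all }j\in\Z_n.
\end{equation}
The $i$th exchange alters only the blocks of the arcs $I_{i-r}$ and $I_i$. So these arrangements have
at most $n+2(n-1)$ different blocks. The list consists of their complements.

Suppose, for a contradiction, that $|f(B)|\le p$ for every $B$ in the list. This means that the
image under $f^*$ of each of these blocks has at least $r$ members. Then \eqref{eq:sum} is an
equality for every $\sigma_i$, and all these images have exactly $r$ members. By the equality case of
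Lemma~\ref{lem:katona}, there are maps $\pi_i\colon V\to\Z_n$ such that
\begin{equation}\label{eq:pi}
f^*(\sigma_i(I_t))=\pi_i^{-1}(I_t)\qquad\text{for all }t\in\Z_n.
\end{equation}
These maps are unique, since the arcs that contain a position determine it. Let
$m_i(j)=|\pi_i^{-1}(j)|$. The values of $m_i$ sum to $r$ on every arc. Comparing two consecutive arcs
gives
\begin{equation}\label{eq:period}
m_i(j+r)=m_i(j)\qquad\text{for all }j\in\Z_n.
\end{equation}

{\em The map $\pi_0$ is a bijection.} For $r=1$ we already have $m_0\equiv1$, so let $r\ge2$. We
first show that $m_i=m_{i-1}$. Suppose that $\pi_{i-1}(x)\ne\pi_i(x)$. By \eqref{eq:pi}, an arc that
contains exactly one of these two positions must be $I_{i-r}$ or $I_i$. Since $n>2r$, two positions
at cyclic distance $\delta$ are separated in this way by exactly $2\min\{\delta,r\}$ arcs. So our two
positions are consecutive, say $j-1$ and $j$, and the arcs that separate them are $I_{j-r}$ and
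$I_j$. Thus $\{j-r,j\}=\{i-r,i\}$, which gives $j=i$ because $2r\not\equiv0\pmod n$.

It follows that $m_i$ and $m_{i-1}$ agree outside $\{i-1,i\}$. Since $2\le r\le n-2$, both $i-1+r$
and $i+r$ lie outside this pair. So by \eqref{eq:period} they agree on the pair as well. Hence
$m_{n-1}=m_0$. On the other hand, \eqref{eq:rotate} and \eqref{eq:pi} give $m_{n-1}(j)=m_0(j+1)$ for
all $j$. Therefore $m_0$ is constant. Its values sum to $n$, so $m_0\equiv1$.

{\em The contradiction.} By \eqref{eq:pi}, different blocks of $\sigma_0$ now have different images
under $f^*$. Since $D$ is a block, $|f^*(D)|=r$, and so $D'=f^*(D)=\ov{f(T)}$. By (O1), $f(T)$ is
settled and $f(f(T))=f(T)$. As $T$ is not settled, we get $D'\ne D$, whereas $f^*(D')=D'=f^*(D)$. But
$D$ and $D'$ are both blocks of $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}, and of Theorem~\ref{thm:main} for $p>n/2$]
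A $p$-set that sways a player outside it is not settled. So Theorem~\ref{thm:schedule} follows from
Lemmas~\ref{lem:schedule} and~\ref{lem:circle}.

Next apply Lemma~\ref{lem:circle}(b) to the rule $g$ of Lemma~\ref{lem:g}. With $O(n^4)$ queries we
find a $p$-set $B$ with $|g(B)|>p$. The set $B\cap g(B)$ has at most $p$ members, and its closure is
the cohesive set $g(B)$. So it is $p$-good.
\end{proof}

\begin{remark}
Swing players do not exist in the full generality of Theorem~\ref{thm:main}. Let all stubbornness
levels be below $1/2$. In a directed cycle, where each player is influenced with weight $1$ by her
predecessor only, the cohesive sets are $\emptyset$ and $V$. So Theorem~\ref{thm:swing} fails for
directed networks. In an unweighted perfect matching, the cohesive sets are the unions of edges. So
it also fails for even $p>n/2$. The matching shows as well that the beliefs in
Theorem~\ref{thm:schedule} must depend on the schedule, since nothing is gained when the supporters
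update first. We leave open whether, in undirected networks with $p>n/2$, a bounded number of moves
always suffices to make subversion irreversible.
\end{remark}

\section{Lower Bound}
In this section all networks are undirected and unweighted. An {\em $(n,p,q)$-instance} is a graph on
$n$ vertices with rational stubbornness levels. It is {\em positive} if, for some belief assignment
with at most $p$ supporters, some sequence of moves leads from the truthful state to an equilibrium
of size at least $q$. Theorem~\ref{thm:main} decides this when $q=p+1$ and $p$ is admissible. We call
these triples {\em easy}, and show that all the others are hard.

\begin{theorem}\label{thm:hard}
Let $(n_i,p_i,q_i)_{i\ge1}$ be a sequence of triples, none of them easy, such that
$i\le p_i<q_i\le n_i-i$. Assume that $n_i$ is bounded by a polynomial in $i$ and that the $i$th
triple is computable in time polynomial in $i$. Then it is NP-hard to decide, given $i$ and an
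$(n_i,p_i,q_i)$-instance, whether the instance is positive.
\end{theorem}

The three questions for even $n$ in the abstract correspond to $(2i+2,i,i+1)$, $(2i+2,i+1,i+2)$ and
$(2i+2,i,i+2)$. A lead of three votes corresponds to $(2i+3,i,i+2)$. The theorem also covers
minorities of size $\lfloor(1-\varepsilon)\frac{n-1}2\rfloor$ for every rational
$0<\varepsilon<1$. The lower bound in \cite{source} is for $\varepsilon<\frac{133}{155}$.

We reduce from two NP-complete problems \cite{GJ}, in which $H$ is a graph with $h$ vertices.
{\sc Dominating Set} asks whether $H$ has a dominating set of size at most $\gamma$, and we may
assume $1\le\gamma<h$. {\sc Clique} asks whether $H$ has a clique of size $\kappa$, and we may assume
$4\le\kappa\le h$. A triple that is not easy falls into one of three cases:
\[
q=p+1\text{ and }n\ge2p+2;\qquad q=p+1\text{ and }n=2p;\qquad q\ge p+2.
\]
For each case we give a reduction from one of the two problems. It runs in time polynomial in $n$ and
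works whenever $p$ and $n-q$ both exceed $2h^2$. This proves Theorem~\ref{thm:hard}: given an
instance of an NP-complete problem, compute equivalent instances of both problems, take $i=2h^2+1$
for the larger $h$, and apply the reduction that fits the $i$th triple.

\paragraph*{Thresholds.}
Let $x$ have degree $d$, and let $c>d/2$ be an integer. We give $x$ {\em threshold} $c$ by choosing
$\alpha_x$ with $\alpha_x/(1-\alpha_x)=2c-d-\frac12$. By \eqref{eq:delta},
\[
\Delta_x(T)=(1-\alpha_x)\bigl(2W(x,T)-2c+\tfrac12\bigr).
\]
So $x$ strictly prefers the opinion opposite to her belief if at least $c$ neighbors declare it, and
she strictly prefers her belief otherwise. A vertex with threshold $d+1$ always keeps her belief. We
call her {\em immovable}.

\paragraph*{The domination gadget.}
Let $J$ be a graph with at most $N$ vertices, and let $N/2\le c<N$. The gadget $\Gamma(J,N,c)$ is
obtained by adding isolated vertices to $J$ until it has $N$ vertices, taking the complement graph,
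and giving every vertex threshold $c$. No edge will join a gadget to the rest of the network.

\begin{lemma}\label{lem:gadget}
The gadget $\Gamma(J,N,c)$ has the following properties.
\begin{enumerate}
\item[(a)] A set $Z$ of $N-c-j$ gadget vertices, with $j\ge0$, is cohesive if and only if
$Z\subseteq V(J)$ and every vertex of $Z$ has at least $j+1$ neighbors in $J$ outside $Z$. For $j=0$
this says that $Z\subseteq V(J)$ and $V(J)\setminus Z$ is a dominating set of $J$.
\item[(b)] Suppose that the gadget contains fewer than $c$ supporters. In every equilibrium reached,
the gadget vertices that declare $1$ form a cohesive set of supporters.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are $c+j$ gadget vertices outside $Z$. A vertex of $Z$ is adjacent to fewer than $c$ of them
exactly when it is non-adjacent to at least $j+1$ of them. The non-edges of the gadget are the edges
of $J$.

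(b) The first non-supporter of the gadget to move would need $c$ supporters among her neighbors, so
none ever moves. Cohesion follows from Lemma~\ref{lem:basic}(c).
\end{proof}

\subsection{Gaining one player below half}
Let $q=p+1$ and $n\ge2p+2$, and let $(H,\gamma)$ be an instance of {\sc Dominating Set}. Let $J$ be
the disjoint union of $H$ and a star with $p-1-h+\gamma\ge1$ leaves. Then $J$ has $p+\gamma\le n-2$
vertices. Moreover, $J$ has a dominating set of size exactly $\gamma+1$ if and only if $H$ has one of
size at most $\gamma$.

The network consists of an isolated edge $uv$, whose endpoints have threshold $1$, and the gadget
$\Gamma(J,N,c)$ with $N=n-2$ and $c=n-p-1$. Note that $c>p$, that $c\ge N/2$, and that $N-c=p-1$.

\begin{lemma}\label{lem:below}
This instance is positive if and only if $H$ has a dominating set of size at most $\gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gadget}(a), such a dominating set exists if and only if the gadget has a cohesive
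set $Z$ of size $p-1$. Given $Z$, take $Z\cup\{u\}$ as the supporters. Then $v$ moves to $1$, and
$Z\cup\{u,v\}$ is an equilibrium of size $p+1$.

Conversely, suppose that at most $p$ supporters reach an equilibrium of size at least $p+1$. By
Lemma~\ref{lem:gadget}(b), the gadget gains no vertex. The edge gains at most one, and does so only if
it contains exactly one supporter. Hence the gadget contains exactly $p-1$ supporters, and all of
them declare $1$ in the equilibrium. They form a cohesive set.
\end{proof}

\subsection{Breaking a tie}
Let $q=p+1$ and $n=2p$, and let $(H,\gamma)$ be an instance of {\sc Dominating Set}. Let $J$ consist
of $h$ disjoint copies of $H$. Put $\ell=h(h-\gamma)$ and $c=p-\ell$. Since $p>2h^2$, we have
$1\le\ell<p/2<c$. The network is the disjoint union of the gadget $X=\Gamma(J,p,c)$ and a clique $Y$
on $p$ vertices with threshold $c$. Thus $Y$ is the gadget of an edgeless graph.

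\begin{lemma}\label{lem:tie}
This instance is positive if and only if $H$ has a dominating set of size at most $\gamma$.
\end{lemma}
\begin{proof}
Suppose that $H$ has such a dominating set. Then $J$ has a dominating set of size exactly $h\gamma$.
Its complement $Z$ in $V(J)$ has size $\ell$, and is cohesive by Lemma~\ref{lem:gadget}(a). Take $Z$
and any $c$ vertices of $Y$ as the supporters. The rest of $Y$ moves to $1$, and $Z\cup Y$ is an
equilibrium of size $p+\ell$.

Now suppose that every dominating set of $H$ has at least $\gamma+1$ vertices. We claim that neither
$X$ nor $Y$ contains a nonempty cohesive set of size at most $\ell$. For $Y$ this is immediate from
Lemma~\ref{lem:gadget}(a). Let $Z\subseteq X$ be such a set, of size $\ell-j$. By the same lemma,
$V(J)\setminus Z$ is a dominating set of $J$ of size $h\gamma+j$, and some vertex has degree at least
$j+1$ in $J$. So $j<h$, and some copy of $H$ is dominated by at most $\gamma$ vertices. This
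contradiction proves the claim.

Consider any assignment with at most $p$ supporters. If each of $X$ and $Y$ contains fewer than $c$
of them, then nothing is gained, by Lemma~\ref{lem:gadget}(b). Otherwise one of the two contains at
least $c$ supporters, and the other contains at most $\ell<c$. By Lemma~\ref{lem:gadget}(b) and the
claim, no vertex of the latter declares $1$ in an equilibrium reached. In both cases the equilibrium
has size at most $p$.
\end{proof}

\begin{remark}
The same arguments refute the characterization outside the admissible range without any complexity
assumption. For $n\ge2p+2$ and $p\ge2$, take an isolated edge with thresholds $1$ and a clique
$K_{n-2}$ with thresholds $n-p-1$. For $n=2p$ and $p\ge3$, take two disjoint cliques $K_p$ with
thresholds $p-1$. Each of these networks has a player who is not $p$-stubborn, and neither is
$p$-subvertable.
\end{remark}

\subsection{Gaining at least two players}
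Let $q\ge p+2$, and let $(H,\kappa)$ be an instance of {\sc Clique} with $m$ edges. Put
$t=\binom\kappa2$, so that $t>\kappa\ge4$. The network has the following vertices.
\begin{itemize}
\item A set $Q$ of $p-\kappa-1$ immovable vertices, and a copy $U$ of $V(H)$, also immovable.
\item A set $L$ of $q-p-2$ leaves with threshold $1$, all attached to one vertex of $Q$.
\item A vertex $z$, whose threshold is given below.
\item For every edge $e$ of $H$, a vertex $v_e$ adjacent to $z$, to all of $Q$, and to the two
endpoints of $e$ in $U$. Its threshold equals its degree.
\item A set $P$ of $n-q+\kappa+2-h-m$ immovable vertices, adjacent only to $z$.
\end{itemize}
There are $n$ vertices in total. Since $n-q>2h^2$, we have $|P|\ge h^2>2t$. The vertex $z$ has degree
$d=m+|P|$, and we give it threshold $d-t+1>d/2$. Thus, if $z$ is a supporter, she prefers opinion $1$
exactly when at least $t$ of her neighbors declare it.

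\begin{lemma}\label{lem:two}
This instance is positive if and only if $H$ has a clique of size $\kappa$.
\end{lemma}
\begin{proof}
Given a clique $C\subseteq U$ of size $\kappa$, take $Q\cup\{z\}\cup C$ as the $p$ supporters. Let the
leaves in $L$ and the $t$ vertices $v_e$ with $e\subseteq C$ move to $1$. Then $z$ has $t$ neighbors
that declare $1$, and the state is an equilibrium of size $q-2+t\ge q$.

Conversely, let $S$ be an equilibrium with $|S|\ge q$ under beliefs $B$ with $|B|\le p$. The set
$S\setminus B$ has at least $q-p=|L|+2$ members, and none of them is immovable. So it contains some
$v_e$. All the neighbors of this vertex are in $S$. Hence $Q\subseteq B$ and $z\in S$, and there are
at most $\kappa+1$ supporters outside $Q$.

In particular, $z$ has at most $m+\kappa+1$ neighbors in $S$. Her threshold satisfies
$d-t+1>m+t+1>m+\kappa+1$, so $z\in S$ forces $z\in B$. There are thus at most $\kappa$ supporters
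outside $Q\cup\{z\}$. Let $j=|B\cap U|$.

Since $z\in B\cap S$, she has at least $t$ neighbors in $S$. At most $\kappa-j$ of them are
supporters. Each of the others is a vertex $v_e$ with both endpoints of $e$ in $B\cap U$. Therefore
\[
t\le\kappa-j+\binom j2.
\]
The right-hand side is convex in $j$. It is smaller than $t$ at $j=0$, where it equals $\kappa$, and
at $j=\kappa-1$, where it equals $t-\kappa+2$. So $j=\kappa$, and $B\cap U$ spans $t$ edges of $H$. It
is a clique.
\end{proof}

Lemmas~\ref{lem:below}, \ref{lem:tie} and~\ref{lem:two} cover the three cases, and
Theorem~\ref{thm:hard} follows.

\end{document}
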